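# Exact Generating Functions for Discretely Observed Birth-Death-Shift Processes, with Sharp Bounds on the Branching Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birth-death-shift (BDS) processes describe how transposable elements are copied, lost and moved along a genome. Xu, Guttorp, Kato-Maeda and Minin fit these processes to panel data through a two-type branching approximation, whose generating functions they reduce to differential equations that are solved numerically. We remove both the numerical step and the approximation. For the branching process, we find the joint generating function of all sufficient statistics in elementary closed form, which turns the likelihood and the E-step into short finite sums. For the original process on $S$ sites, we give an exact formula in terms of tridiagonal matrices and Hahn polynomials. Finally, we determine the Hellinger distance between the two models up to constant factors, for bounded follow-up times and rates in a compact positive range. For $m$ patients with $a$ copies each and a fixed follow-up time, the approximation is asymptotically exact if and only if $ma^3=o(S^2)$.

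## 1 Introduction

Continuous-time population processes are usually observed at only a few time points. Likelihood-based inference then requires finite-time transition probabilities. An expectation-maximization (EM) algorithm also requires the expected event counts and particle time between observations. For the linear birth-death process, the transition probabilities go back to Kendall (1948). Holmes (2005) developed an EM algorithm for a class of such processes, and Doss et al. (2013) found the joint generating function of the sufficient statistics in closed form.

Transposable elements call for a richer model, because a copy can move without changing the copy number. Rosenberg et al. (2003) proposed the birth-death-shift (BDS) process for the element IS*6110* of *Mycobacterium tuberculosis*. Xu et al. (2015) approximate it by a two-type branching process that separates originally occupied from newly occupied sites. Their main theorem treats births, deaths, shifts and particle time one at a time, and reduces each generating function to an ordinary differential equation (ODE). Coefficients are extracted by Fourier inversion on an $N\times N$ grid, at a cost of $N^2$ numerical ODE solutions. They leave open both the reduction of this cost and a rigorous account of the approximation error.

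Later work has addressed the cost. Xu and Minin (2015) and Awasthi and Xu (2023) use sparsity to accelerate the inversion. Ho et al. (2018) use continued fractions, and compute the probabilities of reaching up to $N$ new copies from $a$ initial copies in $O(aN^2K)$ operations, where $K$ is the number of terms in a numerical Laplace inversion. Luo et al. (2026) develop saddlepoint approximations for multi-type processes. All these methods are numerical. We know of no exact solution of the finite-genome model and no bound on its distance from the branching process.

In this paper we strengthen the theorem of Xu et al. in three steps. Theorem 2.1 solves their equations in elementary functions, for all statistics jointly, and leads to a cost of $O(aN)$. Theorem 2.3 gives the joint generating function for the BDS process itself, with no approximation. Theorem 2.5 gives matching upper and lower bounds on the error of the branching approximation for an entire panel.

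Several classical ideas enter the proofs. Without shifts, the law of a family together with the fate of its founder appears in the model of Thorne et al. (1991). Multi-type linear-fractional laws are studied by Joffe and Letac (2006) and Sagitov (2013). Csűrös (2021) expresses single-type likelihood gradients through the expected number of surviving families. Our finite-genome formula uses the harmonic analysis of subsets developed by Delsarte (1973) and Dunkl (1978), which Diaconis and Shahshahani (1987) applied to a swap chain and Schrijver (2005) used for block diagonalization. The upper bound combines an interpolation in the spirit of Yau (1991) with the decomposition of Hoeffding (1948).

## 2 Methodology

### 2.1 Birth-death-shift model on a finite genome

A configuration is a subset of the $S$ sites of a genome. Each copy duplicates at rate $\lambda$, shifts at rate $\nu$ and is lost at rate $\mu$. We put $\theta=\lambda+\mu+\nu$. A new or shifted copy is placed on a uniformly chosen empty site, and nothing happens if no site is empty. This is the model described by Xu et al. (2015), whose displayed generator omits the copy-number factor that their description calls for.

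Let $\widetilde X(t)$ be the configuration at time $t$, started from a set $y_0$ of size $a$, and put
$$Y(t)=(Y_1(t),Y_2(t))=\big(|\widetilde X(t)\cap y_0|,\ |\widetilde X(t)\setminus y_0|\big).$$
For a state $(b,c)$ we always write $d=a-b$ and $n=b+c$. By symmetry, $Y$ is a Markov chain, and given $Y(t)=(b,c)$ the configuration is uniform over its $\binom ab\binom{S-a}c$ possible values. The likelihood of an observation interval is therefore proportional to $\widetilde p_t(b,c)=\Pr[Y(t)=(b,c)]$.

### 2.2 Solving the two-type branching process

The branching approximation $X(t)=(X_1(t),X_2(t))$ assumes that no vacated site is ever reused. Every particle gives birth to a type 2 particle at rate $\lambda$, dies at rate $\mu$ and shifts at rate $\nu$. After a shift, the particle is of type 2. We write $p_t$ for the law of $X(t)$ started from $(a,0)$.

Let $N^+$ and $N^-$ count the births and deaths in $[0,t]$, let $N^{(i)}$ count the shifts made by type $i$ particles, and let $R=\int_0^t(X_1+X_2)$ be the particle time. For $r\ge0$ and complex $z_+,z_-,z_1,z_2,s_1,s_2$ of modulus at most one, define
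$$\Xi=z_+^{N^+}z_-^{N^-}z_1^{N^{(1)}}z_2^{N^{(2)}}e^{-rR},\qquad H_i=\mathrm E\big[\Xi\,s_1^{X_1(t)}s_2^{X_2(t)}\mid\text{one initial particle of type }i\big].$$
By independence, the generating function from $(j,k)$ is $H_1^jH_2^k$.

**Theorem 2.1.** *Let $\lambda,\mu,\nu\ge0$, and put*
$$\bar\lambda=\lambda z_+,\quad\bar\mu=\mu z_-,\quad\kappa=\theta+r-\nu z_2,\quad g=\theta+r-\tfrac\kappa2,\quad\rho^2=\tfrac{\kappa^2}4-\bar\lambda\bar\mu,$$
$$\sigma=\frac{\sinh\rho t}\rho,\quad\Delta=\cosh\rho t+\frac{\kappa\sigma}2,\quad D=\Delta-\bar\lambda\sigma s_2,\quad M=\bar\mu\sigma+(\Delta-\kappa\sigma)s_2 .$$
*Then $D\ne0$, $H_2=M/D$, and*
$$H_1=\frac{M+(s_1-s_2)e^{-gt}}D+\nu(z_1-z_2)\,\frac{(\theta+r)(M-s_2e^{-gt})-\bar\mu(D-e^{-gt})}{[\nu z_2(\theta+r)+\bar\lambda\bar\mu]\,D},\tag{1}$$
*with removable singularities filled in by continuity. In particular, if $z_1=z_2$, then*
$$H_1=\alpha+\frac{us_1+vs_2}{1-\beta s_2},\qquad\alpha=\frac{\bar\mu\sigma}\Delta,\quad\beta=\frac{\bar\lambda\sigma}\Delta,\quad u=\frac{e^{-gt}}\Delta,\quad v=\frac1{\Delta^2}-u.\tag{2}$$

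**Proof.** See Appendix A. ∎

The four generating functions of Xu et al. are obtained by leaving one of $z_+,z_-,z_1,r$ free and setting the others to their *neutral values* $z=1$, $r=0$. With all variables neutral, (2) is the probability generating function, which they express through Gauss hypergeometric functions.

### 2.3 E-step without numerical integration

From now on we take $z_1=z_2=z_\to$, so that $z_\to$ marks the total number of shifts $N^\to=N^{(1)}+N^{(2)}$.

**Corollary 2.2.** *Start from $(a,0)$, and use the convention $\binom{-1}0=1$. Then*
$$\mathrm E[\Xi;\,X(t)=(b,c)]=\binom abu^b\sum_{i=0}^{\min(d,c)}w_i,\qquad w_i=\binom di\binom{n-1}{c-i}v^i\alpha^{d-i}\beta^{c-i}.\tag{3}$$
*At the neutral values, this is $p_t(b,c)$. If the rates and $t$ are positive, the conditional means of $N^+,N^-,N^\to$ and $R$ given $X(t)=(b,c)$ are*
$$b\,\partial\log u+\bar\imath\,\partial\log v+(d-\bar\imath)\,\partial\log\alpha+(c-\bar\imath)\,\partial\log\beta,\qquad\bar\imath=\frac{\sum_iiw_i}{\sum_iw_i},\tag{4}$$
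*evaluated at the neutral values, with $\partial=\partial_{z_+},\partial_{z_-},\partial_{z_\to}$ and $-\partial_r$ respectively. All these probabilities and means, for $b\le a$ and $c\le N$, can be computed in $O(aN)$ arithmetic operations.*

**Proof.** See Appendix A. ∎

An observed interval thus needs only $1+\min(d,c)$ nonnegative terms, however large the copy number is.

It matters that all shifts are counted. The complete-data likelihood is proportional to $\lambda^{N^+}\mu^{N^-}\nu^{N^\to}e^{-\theta R}$. Without covariates, an interior maximum likelihood estimate therefore satisfies $\nu\,\mathrm E[R\mid\text{data}]=\mathrm E[N^\to\mid\text{data}]$. The shift generating function displayed by Xu et al. has $z_2=1$ and counts only $N^{(1)}$, while their M-step uses the full particle time $R$. Since $\mathrm E[N^{(2)}\mid\text{data}]>0$, the iteration as displayed strictly decreases $\nu$ when started at this estimate. Formula (4) removes the discrepancy.

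### 2.4 Removing the branching approximation

We return to the process on $S$ sites. Here we can allow arbitrary total birth, death and shift rates $\lambda_k,\mu_k,\nu_k$ at copy number $k$, subject to $\lambda_S=\nu_S=\mu_0=\nu_0=0$. The BDS process has $\mu_k=k\mu$, and $\lambda_k=k\lambda$, $\nu_k=k\nu$ for $k<S$. For a real function $r(k)$, put
$$\widetilde\Xi=z_+^{N^+}z_-^{N^-}z_\to^{N^\to}\exp\Big\{-\int_0^tr(|\widetilde X(\tau)|)\,d\tau\Big\},$$
where the counts now refer to $\widetilde X$.

For $0\le j\le S/2$, let $L_j$ be the tridiagonal matrix indexed by $k=j,\dots,S-j$ with entries
$$L_j(k,k+1)=\lambda_kz_+\Big(1-\frac j{S-k}\Big),\qquad L_j(k,k-1)=\mu_kz_-\Big(1-\frac jk\Big),$$
$$L_j(k,k)=\nu_kz_\to\Big(1-\frac{j(S-j+1)}{k(S-k)}\Big)-\lambda_k-\mu_k-\nu_k-r(k).$$
Terms with a zero rate are omitted. With $(x)_j=x(x-1)\cdots(x-j+1)$, define the Hahn polynomials
$$\varphi_j(b,c)=\sum_{i=0}^j(-1)^i\binom ji\frac{(b)_{j-i}\,(c)_i}{(a)_{j-i}\,(S-a)_i}.$$

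**Theorem 2.3.** *Let $0\le b\le a\le S$, $0\le c\le S-a$ and $J=\min(a,n,S-a,S-n)$. For all $t\ge0$,*
$$\mathrm E[\widetilde\Xi;\,Y(t)=(b,c)]=\frac{\binom ab\binom{S-a}c}{\binom Sn}\sum_{j=0}^J\left[\binom Sj-\binom S{j-1}\right]\frac{(a)_j(S-a)_j}{(n)_j(S-n)_j}\,\varphi_j(b,c)\,\big[e^{tL_j}\big]_{a,n}.\tag{5}$$

**Proof.** See Appendix B. ∎

At the neutral values, (5) is the exact transition probability $\widetilde p_t(b,c)$. Its first derivatives give the exact E-step. The choice $r(k)=rk$ marks the exposure to deaths, and $r(k)=rk\mathbf 1_{\{k<S\}}$ marks the exposure to births and shifts. The $2^S\times2^S$ generator is replaced by $J+1$ tridiagonal matrices, each of order at most $S+1$, whose entries do not depend on the observed states.

One may ask whether (5) has a closed form like (1), where the exponents need only a square root. It does not.

**Proposition 2.4.** *Consider the BDS process with $\lambda=\mu=1$ and $a=1$. Then $\Pr[|\widetilde X(t)|=1]=\sum_{i=1}^S\pi_ie^{-x_it}$, where all $\pi_i>0$ and the $x_i$ are the zeros of the Laguerre polynomial of degree $S$. For $S\ge5$, no $x_i$ is expressible by radicals over $\mathbb Q$.*

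**Proof.** See Appendix B. ∎

### 2.5 Accuracy of the branching approximation for panel data

Consider $m$ independent patients with given initial copy numbers. Each observation interval contributes a pair $(b,c)$, and the next interval starts from $(b+c,0)$. Let $\widetilde P$ and $P$ be the laws of these data under the BDS process and under the branching approximation. We compare them through the Hellinger distance, $h^2(\widetilde P,P)=\sum(\sqrt{\widetilde P}-\sqrt P)^2$.

**Theorem 2.5.** *Fix $\Lambda\ge1$. Suppose that patient $p$ has rates $\lambda_p,\mu_p,\nu_p\in[1/\Lambda,\Lambda]$, an initial copy number $1\le a_p<S$, and a follow-up time $0<t_p\le\Lambda$ divided into at most $\Lambda$ observation intervals. Put*
$$\mathcal E=\sum_{p=1}^m\frac{(a_pt_p)^2(1+a_pt_p)}{(S-a_p)^2}.$$
*There are constants $C_1,C_2>0$, depending only on $\Lambda$, such that*
$$C_1\min(1,\mathcal E)\le h^2(\widetilde P,P)\le C_2\min(1,\mathcal E).\tag{6}$$

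**Proof.** See Appendix C. ∎

Total variation distance lies between $h^2/2$ and $h$, so it tends to zero if and only if $\mathcal E\to0$. In that case every test and confidence set has asymptotically the same error probabilities under the two models, uniformly over the stated range of rates. If all patients have $a$ copies and a fixed follow-up time, the condition is $ma^3=o(S^2)$.

For a single patient the threshold is $a\asymp S^{2/3}$. This is well beyond $a\asymp S^{1/2}$, where vacated sites begin to be reused. Reuse changes $Y_1$ by about $a^2/S$, and this change is hidden until it reaches the standard deviation of $Y_1$, which is of order $\sqrt a$.

## 3 Discussion

The branching model of Xu et al. can be fitted with no ODE solver and no Fourier grid. The finite-genome model behind it can be fitted exactly, even when its rates depend nonlinearly on copy number. Theorem 2.5 tells us when the two models can be distinguished. Since the generating functions are joint, their second derivatives also give the conditional covariances needed for the observed information.

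Some limitations remain. We have not computed the constants in (6), although (3) and (5) determine the distance in any given design. The restrictions on time and rates in Theorem 2.5 cannot simply be dropped. If $\lambda<\mu$ and $t\to\infty$, both processes die out and $h\to0$, while $\mathcal E\to\infty$. If $\mu=\nu=0$, no site is vacated, and for a fixed design $h$ is exponentially small in $S$. We have not determined the order of the error uniformly across these regimes. Finally, our operation counts refer to exact arithmetic. The terms of (5) have mixed signs, and we have not studied their floating-point behavior.

## Appendix A

### Proof of Theorem 2.1

Conditioning on the first event gives the backward equations
$$H_2'=\bar\lambda H_2^2+\bar\mu-\kappa H_2,\qquad H_1'=\bar\lambda H_1H_2+\nu z_1H_2+\bar\mu-(\theta+r)H_1,$$
with $H_i=s_i$ at $t=0$. For the purposes of the proof, define
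$$D=\exp\int_0^t\Big(\frac\kappa2-\bar\lambda H_2\Big),\qquad M=DH_2,\qquad T=D(H_1-H_2).$$
Since $|H_2|\le1$, the function $D$ is finite and nonzero. Differentiation yields the linear system
$$\begin{pmatrix}D\\M\end{pmatrix}'=\begin{pmatrix}\kappa/2&-\bar\lambda\\\bar\mu&-\kappa/2\end{pmatrix}\begin{pmatrix}D\\M\end{pmatrix},\qquad T'=-gT+\nu(z_1-z_2)M,$$
with $(D,M,T)=(1,s_2,s_1-s_2)$ at $t=0$. The square of the matrix is $\rho^2I$, so its exponential is $\cosh(\rho t)I$ plus $\sigma$ times the matrix. Hence $D$ and $M$ have the stated form. Moreover,
$$T=(s_1-s_2)e^{-gt}+\nu(z_1-z_2)\int_0^te^{-g(t-\tau)}M(\tau)\,d\tau .$$
The linear system also gives
$$\Big(\frac d{dt}+g\Big)\big[(\theta+r)M-\bar\mu D\big]=\big[\nu z_2(\theta+r)+\bar\lambda\bar\mu\big]M .$$
This evaluates the integral, and $H_1=(M+T)/D$ is (1).

Taking $s_2=0$ shows that $\Delta\ne0$. The matrix has trace zero, so its exponential has determinant $\Delta(\Delta-\kappa\sigma)+\bar\lambda\bar\mu\sigma^2=1$. Therefore $M/D=\alpha+s_2/(\Delta D)$. Since $D=\Delta(1-\beta s_2)$, formula (2) follows. ∎

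### Proof of Corollary 2.2

By (2), the coefficient of $s_1^b$ in $H_1^a$ is
$$\binom abu^b\sum_i\binom di\alpha^{d-i}v^is_2^i(1-\beta s_2)^{-(b+i)}.$$
Extracting the coefficient of $s_2^c$ gives (3).

At the neutral values, $\alpha,u,v$ and $u\beta$ are the probabilities that one type 1 particle leads to $(0,0),(1,0),(0,1)$ and $(1,1)$. They are positive when the rates and $t$ are. Logarithmic differentiation of (3), justified by monotone convergence as $z\uparrow1$ or $r\downarrow0$, gives (4).

For the operation count, put $\gamma=v-\alpha\beta$. The sum $f_d(c)=\sum_iw_i$ is the coefficient of $s^c$ in $(\alpha+\gamma s)^d(1-\beta s)^{-a}$. Consequently
$$f_0(c)=\binom{a+c-1}c\beta^c,\qquad f_{d+1}(c)=\alpha f_d(c)+\gamma f_d(c-1),\qquad\sum_iiw_i=v\,\partial_vf_d(c)=d\,v\,f_{d-1}(c-1).$$
Each table entry therefore costs a bounded number of operations. ∎

## Appendix B

### Proof of Theorem 2.3

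Fix $j\le J$. Choose distinct sites $p_1,\dots,p_j\in y_0$ and $q_1,\dots,q_j\notin y_0$, and set
$$f(y)=\prod_{i=1}^j\big(\mathbf 1_{\{p_i\in y\}}-\mathbf 1_{\{q_i\in y\}}\big).$$
Then $f(y_0)=1$, and $f(y)=0$ unless $j\le|y|\le S-j$.

As a polynomial in the site indicators, $f$ is multilinear, is homogeneous of degree $j$, and satisfies $\sum_i\partial_if=0$. Euler's identity gives $\sum_{i\in y}\partial_if(y)=jf(y)$, and hence $\sum_{i\notin y}\partial_if(y)=-jf(y)$. For $|y|=k$, it follows that
$$\sum_{i\notin y}f(y+i)=(S-k-j)f(y),\qquad\sum_{i\in y}f(y-i)=(k-j)f(y).$$
Composing these identities and removing the $k$ terms in which a copy returns to its own site, we obtain
$$\sum_{i\in y,\ l\notin y}f(y-i+l)=\big[k(S-k)-j(S-j+1)\big]f(y).$$

Let $Q_z$ be the generator of $\widetilde X$, with each off-diagonal entry multiplied by the corresponding $z$ and with $r(|y|)$ subtracted from the diagonal. The three identities show that $Q_z$ maps $G(|y|)f(y)$ to $(L_jG)(|y|)f(y)$ for every function $G$. By the Feynman–Kac formula,
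$$\mathrm E\big[\widetilde\Xi\,f(\widetilde X(t));\,|\widetilde X(t)|=n\big]=[e^{tL_j}]_{a,n}.$$
The weighted law of $\widetilde X(t)$ is invariant under permutations of the sites that preserve $y_0$. We may therefore replace $f$ by its average over configurations with a given $(b,c)$. Expanding the product shows that this average is $\varphi_j(b,c)$. Writing $W(b)$ for the left side of (5) at fixed $n$, we get
$$\sum_bW(b)\,\varphi_j(b,n-b)=[e^{tL_j}]_{a,n},\qquad0\le j\le J.\tag{B-1}$$

It remains to invert (B-1). Let $y$ be a uniform $n$-subset. Then $b=|y\cap y_0|$ has the hypergeometric law $\omega(b)=\binom ab\binom{S-a}{n-b}/\binom Sn$, which is supported on $J+1$ points. We have $f(y)\ne0$ only if $y$ contains exactly one site from each pair $\{p_i,q_i\}$. Summing over these $2^j$ patterns gives, for any polynomial $G$,
$$\mathrm E[\varphi_j\,G(b)]=\mathrm E[f(y)G(b)]=\frac{(n)_j(S-n)_j}{(S)_{2j}}\,\mathrm E[\nabla^jG(b')].$$
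Here $\nabla$ is the forward difference, and $b'$ is the overlap with $y_0$ outside the pairs, conditional on any one pattern. Thus $\varphi_j$ is orthogonal to all polynomials of degree less than $j$.

As a polynomial in $b$, $\varphi_j(b,n-b)$ has degree $j$. By Vandermonde's identity, its leading coefficient is
$$\sum_i\binom ji\frac1{(a)_{j-i}(S-a)_i}=\frac{(S-j+1)_j}{(a)_j(S-a)_j}.$$
Take $G=\varphi_j$ and use $(S)_{2j}/[j!\,(S-j+1)_j]=\binom Sj-\binom S{j-1}$. This gives
$$\frac1{\mathrm E\varphi_j^2}=\left[\binom Sj-\binom S{j-1}\right]\frac{(a)_j(S-a)_j}{(n)_j(S-n)_j}.$$
Hence $\varphi_0,\dots,\varphi_J$ form an orthogonal basis for $\omega$. Expanding $W/\omega$ in this basis and applying (B-1) proves (5). ∎

### Proof of Proposition 2.4

The copy number has generator $L_0$ at the neutral values, and state $0$ is absorbing. The restriction of $L_0$ to $\{1,\dots,S\}$ is diagonally similar to an irreducible symmetric tridiagonal matrix. Its eigenvalues $-x_i$ are therefore simple, and every eigenvector has a nonzero first coordinate. This gives the expansion with positive weights.

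An eigenvector $G$ with eigenvalue $-x$ satisfies
$$k(G_{k+1}-2G_k+G_{k-1})=-xG_k\quad(1\le k\le S),\qquad G_0=0,\quad G_{S+1}=G_S.$$
This is the recurrence of the Laguerre polynomials $\mathcal L^{(1)}$, so $G_k$ is proportional to $\mathcal L^{(1)}_{k-1}(x)$. The last condition becomes $\mathcal L^{(0)}_S(x)=\mathcal L^{(1)}_S(x)-\mathcal L^{(1)}_{S-1}(x)=0$.

Schur (1930) proved that $\mathcal L^{(0)}_S$ is irreducible over $\mathbb Q$ and that its Galois group is the full symmetric group of degree $S$. This group is not solvable for $S\ge5$. ∎

## Appendix C

Here we prove Theorem 2.5, first for one interval and then for a panel. Constants in $\lesssim$ and $\asymp$ depend only on $\Lambda$. For an interval of length $t\le\Lambda$ started from $1\le a<S$ copies, put
$$F=S-a,\qquad x=at,\qquad\varepsilon=x^2(1+x)/F^2,\qquad h(a,t)=h(\widetilde p_t,p_t).$$
We will show that
$$h^2(a,t)\asymp\min(1,\varepsilon).\tag{C-1}$$

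### Preliminary facts

**Families.** At time $\tau\le t$, the branching process consists of $a$ independent families $\xi_i=(I_i,Z_i)$. Here $Z_i$ is the family size, and $I_i$ indicates that the founder is alive and of type 1. By (2) at the neutral values,
$$\Pr[\xi=(0,0)]=\alpha,\qquad\Pr[\xi=(1,k)]=u\beta^{k-1},\qquad\Pr[\xi=(0,k)]=v\beta^{k-1}\quad(k\ge1).$$
The explicit formulas give $\alpha\asymp\beta\asymp\tau$ and $u\asymp1-\beta\asymp1$. Also $\nu\tau e^{-\theta\tau}\le v\le\theta\tau$, by comparison with a single shift and with the occurrence of any event. So $v\asymp\tau$.

Put $K=X_1+X_2$ and $W=a-X_1+X_2$. The contribution of one family to $W$ has its first four moments of order at most $\tau$. Hence $\mathrm EW^k\lesssim x+x^k$ for $k\le4$. Since $K\le a+W$ and $x\lesssim a$,
$$\mathrm EK^k\lesssim a^k,\qquad\mathrm E[KW^k]\lesssim a(x+x^k),\qquad1\le k\le3.\tag{C-2}$$

**Coupling.** Run the branching process with labelled particles, and place the founders on $y_0$. When a placed particle gives birth or shifts, choose a uniform empty site for the child or for the particle. If no site is empty, leave the child unplaced or keep the particle where it is. Descendants of unplaced particles are unplaced. The placed particles form $\widetilde X$, and every type 1 particle is at its initial site. Therefore
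$$Y_1\ge X_1,\qquad Y_2\le X_2,\qquad|\widetilde X|\le K.\tag{C-3}$$

**Generators.** Let $Q$ be the generator of $X$ on $\{0,\dots,a\}\times\{0,1,\dots\}$. Let $\widetilde Q$ be the generator of $Y$, extended by making the states with $c>F$ absorbing. When $c\le F$ and $n<S$, a copy being placed lands on a vacated site of $y_0$ with probability $d/(S-n)$. In these rows, $\widetilde Q-Q=(A_\lambda+A_\nu)/(S-n)$, where
$$\begin{aligned}A_\lambda f(b,c)&=\lambda nd\,[f(b+1,c)-f(b,c+1)],\\A_\nu f(b,c)&=\nu d\,\big\{b[f(b,c)-f(b-1,c+1)]+c[f(b+1,c-1)-f(b,c)]\big\}.\end{aligned}\tag{C-4}$$

### Upper bound for one interval

We may assume $x\le F$, since otherwise $\varepsilon>1$. Put $\chi(n)=\mathbf 1_{\{n\le a+F/2\}}/(S-n)$, so that $0\le\chi\le2/F$. Write
$$\widetilde Q-Q=A+B,\qquad A=\chi(n)(A_\lambda+A_\nu).$$
The rows of $B$ vanish unless $c>F/2$, and their $\ell^1$ norms are $\lesssim n(1+d/F)$. By (C-2) and $x\le F$,
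$$\int_0^t\|p_\tau B\|_1\,d\tau\lesssim\frac t{F^2}\sup_{\tau\le t}\mathrm E\big[K(1+W/F)W^2\big]\lesssim\varepsilon.\tag{C-5}$$

For a signed measure $\eta$ and a law $p$, write $\|\eta\|_p^2=\sum\eta^2/p$. The key estimate is
$$\|p_\tau A\|_{p_\tau}\lesssim\frac{a+a^{3/2}\tau^{1/2}}F.\tag{C-6}$$
The operator $A_\lambda$ raises the total count by one, and $A_\nu$ preserves it. Hence
$$(p_\tau A)(b,c)=\chi(n-1)(p_\tau A_\lambda)(b,c)+\chi(n)(p_\tau A_\nu)(b,c).$$
It therefore suffices to prove $\|\eta\|_{p_\tau}\lesssim a+a^{3/2}\tau^{1/2}$ for $\eta=p_\tau A_\lambda$ and for $\eta=p_\tau A_\nu$.

Put $U_i=s_i/(1-\beta s_2)$ and $H_\circ=\alpha+vU_2$, so that $H_1=H_\circ+uU_1$. The generating function of $d\,p_\tau(b,c)$ is $aH_1^{a-1}H_\circ$. By (C-4), the generating function of $\eta$ is
$$(s_1-s_2)\,\mathcal D\big[aH_1^{a-1}H_\circ\big],$$
where $\mathcal D=\lambda(s_1\partial_1+s_2\partial_2)$ for births and $\mathcal D=\nu(\partial_1+\partial_2)$ for shifts. Direct differentiation gives
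$$(s_1-s_2)\,\mathcal DU_i=(U_1-U_2)(k_1U_i+k_0),$$
with $(k_1,k_0)=(\lambda,0)$ for births and $(k_1,k_0)=(\nu\beta,\nu)$ for shifts. The generating function of $\eta$ is thus
$$(U_1-U_2)\Big\{a(a-1)H_1^{a-2}H_\circ\big[k_1(uU_1+vU_2)+k_0(u+v)\big]+aH_1^{a-1}v(k_1U_2+k_0)\Big\}.\tag{C-7}$$

We now recognize (C-7) as the generating function of a statistic of the families. For a function $f$ of one family, let $\hat f=\mathrm E[f(\xi)s_1^Is_2^{Z-I}]$. With $Z^*=\max(Z-1,0)$, define
$$e=\frac{\mathbf 1_{\{I=1\}}}u-\frac{\mathbf 1_{\{I=0,\,Z\ge1\}}}v,\qquad\psi=k_1\alpha\mathbf 1_{\{Z\ge1\}}+\frac{k_1vZ^*}\beta+k_0(u+v)\mathbf 1_{\{I=0\}},\qquad\psi_0=ve\Big(\frac{k_1Z^*}\beta+k_0\Big).$$
Summing geometric series gives
$$\hat e=U_1-U_2,\qquad\hat\psi=H_\circ\big[k_1(uU_1+vU_2)+k_0(u+v)\big],\qquad\hat\psi_0=v(U_1-U_2)(k_1U_2+k_0).$$
Comparing with (C-7), we find
$$\eta(b,c)=\mathrm E[G;\,X(\tau)=(b,c)],\qquad G=\sum_{i\ne j}e(\xi_i)\psi(\xi_j)+\sum_i\psi_0(\xi_i).$$
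In particular $\|\eta\|_{p_\tau}^2\le\mathrm EG^2$, by the conditional Jensen inequality.

The family law gives $\mathrm E[e\mid Z]=0$, so $\mathrm Ee=\mathrm E\psi_0=0$. It also gives
$$\mathrm Ee^2\lesssim1/\tau,\qquad0\le\mathrm E\psi\lesssim\tau,\qquad\mathrm E\psi^2\lesssim\tau,\qquad\mathrm E\psi_0^2\lesssim1.$$
Decompose
$$G=(a-1)\,\mathrm E\psi\sum_ie(\xi_i)+\sum_{i\ne j}e(\xi_i)\big[\psi(\xi_j)-\mathrm E\psi\big]+\sum_i\psi_0(\xi_i).$$
In the middle sum, terms belonging to different unordered pairs are uncorrelated. The three parts therefore have second moments $\lesssim a^3\tau$, $a^2$ and $a$ respectively. This proves (C-6).

To finish, interpolate between the two laws by $\pi_\tau=p_\tau e^{(t-\tau)\widetilde Q}$, so that $\pi_0=\widetilde p_t$ and $\pi_t=p_t$. The matrix $\widetilde Q$ is bounded, and $p_\tau$ has uniformly geometric tails. Hence $\pi_\tau$ is continuously differentiable in $\ell^1$, with
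$$\pi_\tau'=-(p_\tau A+p_\tau B)\,e^{(t-\tau)\widetilde Q}.$$
A stochastic matrix $\Pi$ contracts $\ell^1$, and it satisfies $\|\eta\Pi\|_{p\Pi}\le\|\eta\|_p$ by the Cauchy–Schwarz inequality.

Consider the triangular discrimination (Le Cam, 1986)
$$\Phi(\tau)=\sum\frac{(\pi_\tau-\pi_0)^2}{\pi_\tau+\pi_0},$$
which satisfies $h^2(a,t)\le\Phi(t)$. The derivative of each summand with respect to $\pi_\tau$ is at most $3|\pi_\tau-\pi_0|/(\pi_\tau+\pi_0)\le3$ in absolute value. It follows that
$$\Phi'\le3\sqrt\Phi\,\|p_\tau A\|_{p_\tau}+3\|p_\tau B\|_1.$$
Integrating from $\Phi(0)=0$ and using (C-5) and (C-6), we conclude that
$$\sup_{\tau\le t}\Phi(\tau)\le9\Big(\int_0^t\|p_\tau A\|_{p_\tau}d\tau\Big)^2+6\int_0^t\|p_\tau B\|_1\,d\tau\lesssim\frac{(x+x^{3/2})^2}{F^2}+\varepsilon\lesssim\varepsilon.$$

### Lower bound for one interval

Let $x_0\ge1$ be a constant depending only on $\Lambda$, chosen below.

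**The case $x\le x_0$.** Let $E=\{d\ge1,\ c\ge2\}$. Reaching $E$ takes at least two events, so $p_t(E)\lesssim x^2$. By (C-3), $Y(t)\in E$ implies $X(t)\in E$.

Suppose that exactly two events occur, a shift and then a birth, and that the newborn copy lands on the vacated site. Then $X(t)\in E$ but $Y(t)\notin E$. Hence
$$p_t(E)-\widetilde p_t(E)\ge(a\nu)(a\lambda)\frac{t^2}2e^{-(a+1)\theta t}\frac1F\gtrsim\frac{x^2}F,$$
and
$$h^2(a,t)\ge\frac{[p_t(E)-\widetilde p_t(E)]^2}{4p_t(E)}\gtrsim\frac{x^2}{F^2}\gtrsim\varepsilon.$$

**The case $x>x_0$.** We first show that
$$\operatorname{Var}Y_1(\tau)\lesssim x\qquad(\tau\le t).\tag{C-8}$$
Couple two BDS processes started from $y\subset y'$, with shared clocks at their common sites. When the smaller process chooses an empty site, the larger uses the same site if it can. Otherwise it chooses uniformly among its own empty sites, if there are any. Copies in $y'\setminus y$ act only on the larger process.

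This coupling has the correct marginals and preserves inclusion. The difference grows only when one of its own copies duplicates, so its expected size at time $\tau$ is at most $e^{\lambda\tau}|y'\setminus y|$. Consequently the martingale $s\mapsto\mathrm E[Y_1(\tau)\mid\widetilde X(s)]$ has jumps of size at most $2e^{\lambda\Lambda}$. It jumps only when $\widetilde X$ does, and the expected number of such jumps is $\lesssim x$. This proves (C-8).

Next put $q_\tau=e^{-(\mu+\nu)\tau}$, so that $X_1(\tau)$ is binomial$(a,q_\tau)$, and let $\delta(\tau)=\mathrm EY_1(\tau)-aq_\tau$. By (C-4),
$$\delta'=-(\mu+\nu)\delta+\mathrm E\,\Gamma(Y(\tau)),$$
where $\Gamma=(\lambda+\nu)nd/(S-n)$ if $n<S$, and $\Gamma=\nu b$ if $n=S$. In both cases $\Gamma\ge\nu bd/(F+d)\ge0$. Thus
$$0\le\delta(\tau)\lesssim\delta(t),\qquad\delta(t)\gtrsim\int_0^t\mathrm E\,\Gamma(Y(\tau))\,d\tau.$$

Choose $\zeta>0$, depending only on $\Lambda$, such that $aq_\tau\ge\zeta(a+x)$ and $a(1-q_\tau)\ge3\zeta x$ for $\tau\in[t/2,t]$. If $\delta(\tau)\ge\zeta x$ for some such $\tau$, then $\delta(t)\gtrsim x$.

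Otherwise, take $x_0$ so large that (C-8) and Chebyshev's inequality give $|Y_1(\tau)-\mathrm EY_1(\tau)|\le\zeta x$ with probability at least $1/2$. On that event, $b\ge\zeta a$ and $d\ge\zeta x$. So $\mathrm E\,\Gamma\gtrsim a\min(1,x/F)$ throughout $[t/2,t]$. In either case,
$$\delta(t)\gtrsim x\min(1,x/F).$$

Finally, apply the Cauchy–Schwarz inequality to $f=b-aq_t$:
$$\delta(t)^2=\Big[\sum f\,(\widetilde p_t-p_t)\Big]^2\le2h^2(a,t)\sum f^2(\widetilde p_t+p_t)\lesssim h^2(a,t)\,\big[\delta(t)^2+x\big].$$
Hence $h^2(a,t)\gtrsim\min(1,x,x^3/F^2)\gtrsim\min(1,\varepsilon)$, which completes the proof of (C-1).

### From one interval to a panel

We need two further bounds on a single interval. The coupled processes agree unless some event occurs, so $h^2(k,t)\lesssim kt$ for every $0\le k\le S$. A full genome cannot gain a new site, so $h^2(S,t)\ge1-(1-v)^S\gtrsim\min(1,St)$.

Consider one patient with initial count $a$ and total follow-up time $t$, and define $x,F,\varepsilon$ as before. Let $h_*$ be the distance between the two laws of this patient's data. Let the $j$th interval have length $\tau_j$, let $K_j$ be the copy number of the BDS process at its start, and put $h_j^2=\mathrm E\,h^2(K_j,\tau_j)$. Then
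$$\tfrac12\max_jh_j\le h_*\le\sum_jh_j.\tag{C-9}$$
For the right inequality, change the transition law one interval at a time, using the BDS law before that interval and the branching law after it. For the left, consider the starting count and the outcome of interval $j$. Their joint laws under the two models are within distance $h_*$. Replacing the branching law of the starting count by its BDS law costs at most another $h_*$.

To bound $h_j$ from above, use the coupling (C-3) at the start of interval $j$. If $X_2\le F/2$, then $S-K_j\ge F/2$, and (C-1) gives $h^2(K_j,\tau_j)\lesssim(Kt)^2(1+Kt)/F^2$. Otherwise $h^2(K_j,\tau_j)\lesssim Kt\le4KtW^2/F^2$. By (C-2), $h_j^2\lesssim\varepsilon$.

For the lower bound, take the longest interval, so that $\tau_j\ge t/\Lambda$. At its start, $K_j\ge X_1$, where $X_1$ is binomial$(a,q)$ with $q\gtrsim1$. We have $X_1\ge aq/2$ with probability at least $q/2$. By Markov's inequality, $a-X_1\lesssim x$ with probability at least $1-q/4$. So with probability at least $q/4$, both $K_j\gtrsim a$ and $S-K_j\lesssim F+x$. On this event, (C-1), or the bound for a full genome if $K_j=S$, gives
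$$h^2(K_j,\tau_j)\gtrsim\min\Big\{1,\frac{x^2(1+x)}{(F+x)^2}\Big\}\gtrsim\min(1,\varepsilon).$$
Together with (C-9), this shows that $h_*^2\asymp\min(1,\varepsilon)$.

The affinity $1-h^2/2$ is multiplicative over independent patients. The squared distance for the whole panel is therefore comparable to the minimum of $1$ and the sum of the patients' squared distances. This is (6). ∎
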